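\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{isaacs}{Isaacs' Theorem}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[Partial characters and Isaacs' three-degree theorem]
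{Degrees of $\pi$-partial characters\\ and Isaacs' three-degree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Isaacs, a finite group with at most three irreducible
character degrees is solvable. We prove that a $\pi$-separable group
whose irreducible $\pi$-partial characters have at most three degrees
is $\pi$-solvable, which answers a recent question. We also show that
the number $n$ of these degrees controls the structure of the group in
general. The $\pi$-length is at most $n$, there are $O(n\log^2 n)$
nonabelian composition factors that are $\pi$-groups, and in the
$\pi$-solvable case the Hall $\pi$-subgroups have derived length at
most $3n-2$.
\end{abstract}

\maketitle

\section{Introduction}

A finite group with few character degrees has a restricted structure.
The basic result of this kind is due to I.\,M.~Isaacs, see
\cite{Isaacs69} or \cite[Theorem~12.15]{IsaacsCT}. As usual, $\cd(G)$
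is the set of degrees of the irreducible characters of $G$.

\begin{isaacs}
If $G$ is a finite group with $|\cd(G)|\leq 3$, then $G$ is solvable.
\end{isaacs}

Now let $\pi$ be a set of primes and let $G$ be $\pi$-separable. A
\emph{$\pi$-partial character} of $G$ is the restriction of a character
to the set of $\pi$-elements, and it is \emph{irreducible} if it is not
a sum of two $\pi$-partial characters. We write $\I_\pi(G)$ for the set
of irreducible ones, and
\[
\cd_\pi(G):=\{\varphi(1)\mid \varphi\in\I_\pi(G)\}.
\]
These functions, introduced in \cite{Isaacs84}, are the ordinary
irreducible characters when $G$ is a $\pi$-group and the irreducible
$p$-Brauer characters when $\pi=p'$.

It was shown in \cite{Two} that $G$ is $\pi$-solvable if
$|\cd_\pi(G)|\leq 2$. The last section of that paper asks whether this
remains true for three degrees, as Isaacs' theorem suggests, and it
raises a companion problem on lengths. Our first result answers the
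question.

\begin{theorem}\label{main-1}
Let $G$ be a $\pi$-separable group. If $|\cd_\pi(G)|\leq 3$, then $G$ is
$\pi$-solvable.
\end{theorem}

\noindent The group $\Al_5$, with $\pi=\{2,3,5\}$, shows that $3$ cannot
be replaced by $4$. We always have $\cd_\pi(G)\subseteq\cd(G)$, but the
first set can be much smaller than the second, and it need not reflect
the character degrees of a Hall $\pi$-subgroup. For instance,
$\cd_{\{2\}}(\Sy_4)=\{1,3\}$, although a Sylow $2$-subgroup of $\Sy_4$
has an irreducible character of degree $2$.

What we actually prove is a statement about normal subgroups. Say that
$\varphi$ is \emph{trivial on} $N\trianglelefteq G$ if
$\varphi(x)=\varphi(1)$ for every $\pi$-element $x\in N$. Let
$\cd_\pi(G|N)$ be the set of degrees of those $\varphi\in\I_\pi(G)$ that
are not trivial on $N$.

\begin{theorem}\label{main-2}
Let $N$ be a normal subgroup of a $\pi$-separable group $G$. If $N$ is
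not $\pi$-solvable, then $\cd_\pi(G|N)$ contains at least three integers
larger than $1$.
\end{theorem}

For ordinary characters, the solvability of $N$ when $|\cd(G|N)|\leq 2$
is due to Isaacs and G.~Knutson \cite{IK}, and the nonsolvable groups
with four degrees were determined by G.~Malle and A.~Moret\'o \cite{MM}.

We next allow any number of degrees and turn to lengths. We write
$\ell_\pi(G)$ for the $\pi$-length of $G$.

\begin{theorem}\label{main-3}
Every $\pi$-separable group $G$ satisfies $\ell_\pi(G)\leq|\cd_\pi(G)|$.
\end{theorem}

\begin{theorem}\label{main-4}
Let $G$ be a $\pi$-solvable group, let $H$ be a Hall $\pi$-subgroup of
$G$, and let $n:=|\cd_\pi(G)|$. Then the derived length of $H$ is
\begin{enumerate}
\item[(i)] at most $3n-2$, and
\item[(ii)] at most $2n-1$ if $2\notin\pi$ or $\pi\cap\{3,5\}=\emptyset$.
\end{enumerate}
\end{theorem}

\noindent When $H=G$, part (i) is a theorem of Isaacs \cite{Isaacs75},
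which was improved by D.~Gluck \cite{Gluck}. Derived lengths of
\emph{normal} solvable $\pi$-subgroups are studied by means of partial
characters in \cite{Rel}. In Theorem~\ref{main-4}, the subgroup $H$ need
not be normal and $G$ need not be solvable.

Our last theorem is a quantitative form of Theorem~\ref{main-1}. We have
not found it in the literature even for ordinary characters.

\begin{theorem}\label{main-5}
Let $G$ be a $\pi$-separable group having $t\geq 1$ nonabelian
composition factors that are $\pi$-groups, counted with multiplicity.
Then
\[
|\cd_\pi(G)|\geq \frac{2t}{3(1+\log_2 t)^2}.
\]
\end{theorem}

Equality holds in Theorem~\ref{main-3} for nontrivial abelian
$\pi$-groups, and for $\Sy_4$ with $\pi=\{2\}$. We do not determine the
best possible bounds in Theorems~\ref{main-3}--\ref{main-5} for large
numbers of degrees. The direct product of $t$ copies of $\Al_5$ has
$\binom{t+3}{3}$ degrees, so the true lower bound in
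Theorem~\ref{main-5} is at most cubic in $t$.

For Brauer characters these results read as follows.

\begin{corollary}\label{main-6}
Let $G$ be a $p$-solvable group whose irreducible $p$-Brauer characters
have exactly $n$ distinct degrees.
\begin{enumerate}
\item[(i)] If $n\leq 3$, then $G$ is solvable.
\item[(ii)] The $p$-length of $G/\bO_p(G)$ is at most $n$.
\item[(iii)] If $G$ is solvable, then its $p$-complements have derived
length at most $3n-2$, and at most $2n-1$ when $p=2$.
\item[(iv)] $G$ has $O(n\log^2 n)$ nonabelian composition factors.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\pi=p'$. By the Fong--Swan theorem, $\I_\pi(G)$ is the set of
irreducible $p$-Brauer characters of $G$. All nonabelian composition
factors of $G$ are $\pi$-groups, so (i), (iii) and (iv) follow from
Theorems~\ref{main-1}, \ref{main-4} and \ref{main-5}. The $p$-length of
$G/\bO_p(G)$ is at most its $p'$-length, and hence (ii) follows from
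Theorem~\ref{main-3}.
\end{proof}

\noindent Part (i) fails without $p$-solvability, since the irreducible
$2$-Brauer characters of $\Al_5$ have degrees $1$, $2$ and $4$.

Most of our degrees are obtained by extending a character of a normal
$\pi$-subgroup to its stabilizer and then inducing. The resulting
character stays irreducible on the $\pi$-elements, and its degree can be
controlled by choosing the stabilizer well. For Theorem~\ref{main-2} we
use a theorem of N.\,N.~Hung \cite{Hung}, based on work of G.~Navarro
and P.\,H.~Tiep \cite{NT}, which makes this degree coprime to a given
prime. For Theorem~\ref{main-3} we make the degree larger than every
degree of a quotient, and for Theorem~\ref{main-5} we prescribe its
$r$-part, for a suitable prime $r$, up to a small error. These arguments
depend on the classification of finite simple groups through the results
that we quote. Theorem~\ref{main-4} is proved by adapting the method of
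\cite{Isaacs75}.

Section~\ref{sec-extending} collects the tools.
Theorems~\ref{main-1} and \ref{main-2} are proved in
Section~\ref{sec-three}, and Theorems~\ref{main-3}, \ref{main-4} and
\ref{main-5} in Sections~\ref{sec-length}, \ref{sec-derived} and
\ref{sec-factors}, respectively.

\section{Extending and inducing partial characters}\label{sec-extending}

From now on $G$ is a finite $\pi$-separable group, and we say
\emph{partial} for \emph{$\pi$-partial}. The restriction of a character
$\chi$ to the $\pi$-elements is denoted by $\chi^0$, and $\chi$ is a
\emph{lift} of $\chi^0$. By definition, each member of $\I_\pi(G)$ has a
lift in $\Irr(G)$. Restriction to subgroups, induction and
multiplication all commute with the map $\chi\mapsto\chi^0$. We put
\[
b_\pi(G):=\max\cd_\pi(G).
\]

We need two basic facts, for which see \cite{Isaacs84} or
\cite[Chapters~3--5]{IsaacsSolv}.
\begin{enumerate}
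\item[(a)] The set $\I_\pi(G)$ is linearly independent. Hence every
partial character has well-defined irreducible constituents.
\item[(b)] If $N\trianglelefteq G$, then inflation embeds $\I_\pi(G/N)$
in $\I_\pi(G)$. This embedding is onto if $N$ is a $\pi'$-group.
\end{enumerate}
In particular, $\cd_\pi(G/N)\subseteq\cd_\pi(G)$.

Suppose that $N$ is a normal $\pi$-subgroup of $G$. Then
$\varphi\in\I_\pi(G)$ agrees on $N$ with any irreducible lift, and so
Clifford's theorem applies to $\varphi_N$. Thus, if $\varphi$ lies over
$\theta\in\Irr(N)$, then
\begin{equation}\label{eq-clifford}
\theta(1)\mid\varphi(1)\quad\text{and}\quad
\varphi(1)\leq|G:N|\,\theta(1).
\end{equation}
Every $\theta\in\Irr(N)$ lies under some member of $\I_\pi(G)$, namely
any irreducible constituent of $(\theta^G)^0$.

The next lemma combines the Clifford and Gallagher correspondences for
partial characters. It is standard, but a direct proof is short.

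\begin{lemma}\label{lem-induce}
Let $N$ be a normal $\pi$-subgroup of $G$, and suppose that
$\theta\in\Irr(N)$ extends to a character $\chi$ of its stabilizer $T$
in $G$. Then $(\chi^0\xi)^G\in\I_\pi(G)$ for every $\xi\in\I_\pi(T/N)$.
This partial character lies over $\theta$ and has degree
$|G:T|\,\theta(1)\xi(1)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a character of $T/N$ and let $\Psi=(\chi\beta)^G$. For
$g\in T$ we have
\begin{equation}\label{eq-recover}
\beta(g)=\frac{1}{|N|}\sum_{x\in N}\Psi(xg)\overline{\chi(xg)}.
\end{equation}
Indeed, the right-hand side is the trace of $g$ on the space of
$N$-homomorphisms from a module affording $\chi$ to a module affording
$\Psi$, and $\chi\beta$ is the part of $\Psi_T$ lying over $\theta$. If
$g$ is a $\pi$-element, then so is every element of $Ng$. Therefore
\eqref{eq-recover} expresses $\beta^0$ linearly in terms of $\Psi^0$.

Choose $\beta$ with $\beta^0=\xi$, and suppose that
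$\Psi^0=\Psi_1^0+\Psi_2^0$ for characters $\Psi_1$ and $\Psi_2$ of $G$.
Restricting to $N$, we see that all irreducible constituents of the
$\Psi_i$ lie over $\theta$. By the theorems of Clifford and Gallagher
\cite[Theorem~6.11 and Corollary~6.17]{IsaacsCT}, there are characters
$\beta_i$ of $T/N$ with $\Psi_i=(\chi\beta_i)^G$. Now
\eqref{eq-recover} yields $\xi=\beta_1^0+\beta_2^0$, contrary to the
irreducibility of $\xi$.
\end{proof}

Our first source of extendible characters is the following theorem.

\begin{theorem}[Hung {\cite[Theorem~2.1]{Hung}}]\label{thm-hung}
Let $N$ be a nonabelian minimal normal subgroup of a finite group $G$,
and let $p$ be a prime. Then some nonlinear $\theta\in\Irr(N)$ extends
to its stabilizer $T$ in $G$ and satisfies $p\nmid|G:T|\,\theta(1)$.
\end{theorem}

\noindent The statement in \cite{Hung} is stronger, but excludes
$N\cong\Al_5$. In that case the characters of degrees $4$ and $5$ both
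extend to $\Aut(\Al_5)=\Sy_5$, and one of them has the required
properties.

The second source is \cite[Theorems~2--4]{BCLP}. Every nonabelian simple
group $S$ has a nonlinear irreducible character that extends to
$\Aut(S)$, and for a group of Lie type the Steinberg character is one
such. We fix one of these characters for each isomorphism type. Since it
is invariant under automorphisms, it gives a well-defined character
$\alpha_S$ of every group $S$ of that type.

\begin{lemma}\label{lem-subsets}
Let $N\trianglelefteq G$ be the direct product of a set $\Omega$ of
nonabelian simple $\pi$-groups. For $\Delta\subseteq\Omega$, let
$G_\Delta$ be the setwise stabilizer of $\Delta$ in $G$. Then
\[
|G:G_\Delta|\;\xi(1)\prod_{S\in\Delta}\alpha_S(1)\in\cd_\pi(G)
\]
for every $\xi\in\I_\pi(G_\Delta/N)$.
\end{lemma}

\begin{proof}
Let $\theta\in\Irr(N)$ have component $\alpha_S$ at each $S\in\Delta$
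and trivial components elsewhere. Its stabilizer in $G$ is $G_\Delta$.
Put $N_\Delta:=\prod_{S\in\Delta}S$. The group $\Aut(N_\Delta)$ is a
direct product of groups of the form $\Aut(S)\wr\Sy_m$, and
$\alpha_S\times\cdots\times\alpha_S$ extends to such a wreath product by
\cite[Lemma~1.3]{Mattarei}. So $\theta_{N_\Delta}$ extends to
$\Aut(N_\Delta)$. Pulling an extension back along the conjugation map
$G_\Delta\to\Aut(N_\Delta)$, we obtain an extension of $\theta$ to
$G_\Delta$. Now apply Lemma~\ref{lem-induce}.
\end{proof}

\section{Three degrees and $\pi$-solvability}\label{sec-three}

Recall that the \emph{degree graph} of a group has as its vertices the
primes dividing some irreducible character degree, two primes being
joined if their product divides some degree. By M.\,L.~Lewis and
D.\,L.~White \cite[Theorem~2.1]{LW}, a nonabelian simple group with
disconnected degree graph is isomorphic to $\PSL(2,q)$ for some prime
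power $q\geq 4$.

We first treat a minimal normal subgroup.

\begin{proposition}\label{prop-three}
Let $N$ be a nonabelian minimal normal subgroup of $G$. Assume that $N$
is a $\pi$-group and that $\bC_G(N)=1$. Then $1\notin\cd_\pi(G|N)$ and
$|\cd_\pi(G|N)|\geq 3$.
\end{proposition}

\begin{proof}
The nontrivial irreducible characters of $N$ are nonlinear, so the first
assertion follows from \eqref{eq-clifford}. Suppose that
$|\cd_\pi(G|N)|\leq 2$.

By Theorem~\ref{thm-hung} and Lemma~\ref{lem-induce}, applied with $\xi$
trivial, for every prime $p$ the set $\cd_\pi(G|N)$ has a member not
divisible by $p$. It follows that
\[
\cd_\pi(G|N)=\{a,c\},\quad\text{where } a,c>1 \text{ and } \gcd(a,c)=1.
\]
By \eqref{eq-clifford}, the degree of every nontrivial irreducible
character of $N$ divides $a$ or $c$, and both possibilities occur.

Write $N=S^k$ with $S$ simple. Taking nontrivial components of
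characters of the two kinds, we find nonlinear $\alpha,\gamma\in\Irr(S)$
with $\alpha(1)\mid a$ and $\gamma(1)\mid c$. If $k\geq 2$, then $N$ has
an irreducible character of degree $\alpha(1)\gamma(1)$, which divides
neither $a$ nor $c$. Hence $N=S$. Moreover, the degree graph of $S$ has
vertices dividing $a$ and vertices dividing $c$, with no edge between
the two sets. Therefore $S\cong\PSL(2,q)$ with $q=r^f\geq 4$ and $r$
prime. As $\PSL(2,5)\cong\PSL(2,4)$, we may take $q\neq 5$, and then $S$
has irreducible characters of degrees $q-1$, $q$ and $q+1$.

The Steinberg character of $S$ extends to $G$, so $q\in\{a,c\}$ by
Lemma~\ref{lem-induce}. Say $a=q$. Then $q-1$ and $q+1$ both divide $c$.
Putting $d:=\gcd(2,q-1)$, we obtain
\[
c\geq\frac{q^2-1}{d}.
\]
On the other hand, a member of $\I_\pi(G)$ lying over a character of
degree $q-1$ must have degree $c$. Since $\bC_G(S)=1$, we have
$|G:S|\leq|\Out(S)|=df$, and \eqref{eq-clifford} gives
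\[
c\leq df(q-1).
\]
Thus $q+1\leq d^2f$. For even $q$ this says $2^f+1\leq f$, and for odd
$q\geq 7$ it says $r^f+1\leq 4f$. Both inequalities are false, and the
proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main-1} and \ref{main-2}]
Suppose that $N\trianglelefteq G$ is not $\pi$-solvable. Then some chief
factor $L/K$ of $G$ with $L\leq N$ is a nonabelian $\pi$-group. In
$\overline G:=G/\bC_G(L/K)$, the image $\overline L\cong L/K$ is a
minimal normal subgroup with trivial centralizer. Every element of
$\overline L$ is the image of a $\pi$-element of $L$, and hence
\[
\cd_\pi(\overline G|\overline L)\subseteq\cd_\pi(G|N).
\]
So Theorem~\ref{main-2} follows from Proposition~\ref{prop-three}.
Taking $N=G$ and noting that $1\in\cd_\pi(G)$, we obtain
Theorem~\ref{main-1}.
\end{proof}

\section{Partial character degrees and $\pi$-length}\label{sec-length}

For a subgroup $T$ of $G$, the largest degree of $G$ is at most $|G:T|$
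times the largest degree of $T$. For partial characters, this estimate
improves whenever $T$ fails to contain some normal $\pi'$-subgroup.

\begin{lemma}\label{lem-largest}
Let $T\leq G$ and let $Q$ be a normal $\pi'$-subgroup of $G$. Then
\[
|G:T|\,b_\pi(T)\geq|Q:Q\cap T|\,b_\pi(G).
\]
\end{lemma}

\begin{proof}
Put $U:=TQ$, and let $\varphi\in\I_\pi(G)$ have degree $b_\pi(G)$. Then
$\varphi$ is a constituent of $\varphi\cdot((1_U)^G)^0=(\varphi_U)^G$.
By (a), it is a constituent of $\xi^G$ for some $\xi\in\I_\pi(U)$, and
thus $b_\pi(G)\leq|G:U|\,b_\pi(U)$. By (b),
\[
b_\pi(U)=b_\pi(U/Q)=b_\pi(T/(T\cap Q))=b_\pi(T).
\]
Since $|G:T|=|G:U|\,|Q:Q\cap T|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-3}]
Let $G$ be a counterexample of least order, and put $\ell:=\ell_\pi(G)$.
Then $\ell\geq 2$. Factoring out $\bO_{\pi'}(G)$ does not change the
$\pi$-length, so $\bO_{\pi'}(G)=1$. Let $V$ be a minimal normal subgroup
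of $G$, which is therefore a $\pi$-group. By minimality,
\[
\ell-1\leq\ell_\pi(G/V)\leq|\cd_\pi(G/V)|\leq|\cd_\pi(G)|\leq\ell-1.
\]
Hence $\ell_\pi(G/V)=\ell-1$ and $\cd_\pi(G/V)=\cd_\pi(G)$. We shall
reach a contradiction by proving that
\[
b_\pi(G)>b_\pi(G/V).
\]
If $V$ is nonabelian, this follows from Lemma~\ref{lem-subsets}, with
$\Delta$ the set of all simple factors of $V$ and $\xi$ of degree
$b_\pi(G/V)$. So assume that $V$ is abelian.

Let $L/V:=\bO_{\pi'}(G/V)$. If $L=V$, then
$\bO_\pi(G/V)=\bO_\pi(G)/V$ is nontrivial and
\[
\ell_\pi(G/V)=1+\ell_\pi(G/\bO_\pi(G))=\ell,
\]
which is not the case. Thus $L=V\rtimes Q$ for a nontrivial $\pi'$-group
$Q$, by the Schur--Zassenhaus theorem. As $\bO_{\pi'}(G)=1$, the group
$Q$ does not centralize $V$. Since $\bC_V(Q)=\bC_V(L)$ is normal in $G$,
we get $\bC_V(Q)=1$. The Frattini argument now gives $G=V\rtimes X$,
where $X:=\bN_G(Q)$.

Choose $\lambda\in\Irr(V)$ not fixed by $Q$, and let $T$ be its
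stabilizer in $X$. The stabilizer of $\lambda$ in $G$ is $V\rtimes T$,
and $\lambda$ extends to this group. By Lemma~\ref{lem-induce}, and then
Lemma~\ref{lem-largest} applied in $X$,
\[
b_\pi(G)\geq|X:T|\,b_\pi(T)\geq|Q:Q\cap T|\,b_\pi(X)>b_\pi(X)=b_\pi(G/V).
\]
This is the required contradiction.
\end{proof}

\section{Partial character degrees and derived length}\label{sec-derived}

In this section $G$ is $\pi$-solvable. For a group $M$, the subgroup
$\bO^{\pi'}(M)$ is generated by the $\pi$-elements of $M$, and we define
\[
D(M):=[\bO^{\pi'}(M),\bO^{\pi'}(M)].
\]
The iterates $D^j(M)$ are characteristic in $M$ and commute with taking
quotients, and $D^j(M)$ is contained in the $j$th derived subgroup of
$M$. If $\chi$ is a character of $G$ and $M\trianglelefteq G$, then
$\chi^0$ is trivial on $M$ exactly when $\bO^{\pi'}(M)\leq\Ker(\chi)$.
In particular, a partial character is trivial on $M$ if and only if all
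its irreducible constituents are.

Put $e:=2$ if $2\notin\pi$ or $\pi\cap\{3,5\}=\emptyset$, and $e:=3$
otherwise. As in \cite{Isaacs75}, the main case is that of a faithful
primitive character.

\begin{lemma}\label{lem-primitive}
Assume that $\bO_{\pi'}(G)=1$ and that $\chi\in\Irr(G)$ is faithful and
primitive. Let $M\trianglelefteq G$ be generated by $\pi$-elements, and
suppose that every member of $\I_\pi(G)$ of degree less than $\chi(1)$
is trivial on $M$. Then $M$ has derived length at most $e$.
\end{lemma}

\begin{proof}
We first recall the usual description of $F:=\bF(G)$, which is a
$\pi$-group. A component of $G$ would be a perfect central extension of
a simple $\pi'$-group, and hence a subnormal $\pi'$-subgroup. So $G$ has
no components, and $\bC_G(F)\leq F$. Every abelian normal subgroup of
$G$ lies in the cyclic group $Z:=\bZ(G)$, and therefore $Z=\bZ(F)$.

If $F$ had class $c\geq 3$, then $\gamma_{c-1}(F)$ would be abelian and
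not central. Thus $F'\leq Z$. If a Sylow $p$-subgroup $P$ of $F$ had
exponent $p^m\geq p^2$ modulo $Z$, then the $p^{m-1}$th powers in $P$
would generate an abelian normal subgroup not contained in $Z$. Hence
each Sylow subgroup $V_p$ of $F/Z$ is elementary abelian, and
commutation defines a nondegenerate $G$-invariant alternating form on
it. No nonzero submodule of $V_p$ is totally isotropic, so every
submodule is nondegenerate and $V_p$ is completely reducible.

The automorphisms of $F$ that are trivial on both $Z$ and $F/Z$ form a
group of order $|\Hom(F/Z,Z)|\leq|F:Z|$, and so they are all inner. It
follows that $\bC_G(F/Z)=F$. Finally, $\chi_F$ is a multiple of a
faithful irreducible character, whose degree is $|F:Z|^{1/2}$ by
\cite[Theorem~2.31]{IsaacsCT}. Thus $|F:Z|^{1/2}$ divides $\chi(1)$.

Let $|V_p|=p^{2a}>1$, and suppose that $2a<\chi(1)$. As $p\in\pi$, the
group $G$ is $p$-solvable. By the Fong--Swan theorem
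\cite[Theorem~10.1]{Navarro}, the Brauer character of $V_p$ is the
restriction of an ordinary character $\Psi$ of degree $2a$. The
hypothesis on $M$ gives $M\leq\Ker(\Psi)$. So the $p$-regular elements
of $M$ centralize $V_p$, and $M$ acts on $V_p$ as a $p$-group. By
complete reducibility, $M$ centralizes $V_p$. If this happens for all
$p$, then $M\leq F$ and $M''=1$, as desired.

We may therefore assume that $2a\geq\chi(1)\geq p^a$ for some $p$. Then
$p=2\in\pi$, $\chi(1)=2^a\in\{2,4\}$ and $F/Z=V_2$. So $X:=G/F$ embeds
in $\Sp(2,2)\cong\Sy_3$ or $\Sp(4,2)\cong\Sy_6$, respectively. It is
solvable because $2\in\pi$, and $\bO_2(X)=1$ by complete reducibility.
Hence $A:=\bF(X)$ is abelian of order $1$, $3$, $5$ or $9$, and
$\bC_X(A)=A$. Inspecting the normalizers of such subgroups in $\Sy_3$
and $\Sy_6$, we see that $|X:A|$ divides $2$ if $\chi(1)=2$, and divides
$8$ if $\chi(1)=4$.

In both cases $X/A$ is a $\pi$-group whose irreducible characters all
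have degree less than $\chi(1)$. Therefore $MF/F\leq A$, which gives
$M'\leq F$ and $M'''=1$. If $\pi\cap\{3,5\}=\emptyset$, then $A$ is a
$\pi'$-group, so that $M\leq F$ and $M''=1$.
\end{proof}

\begin{proposition}\label{prop-step}
Let $\varphi\in\I_\pi(G)$ and $M\trianglelefteq G$. If every member of
$\I_\pi(G)$ of degree less than $\varphi(1)$ is trivial on $M$, then
$\varphi$ is trivial on $D^e(M)$.
\end{proposition}

\begin{proof}
We use induction on $|G|$, and we may assume that $M=\bO^{\pi'}(M)$.

Suppose first that $\varphi=\psi^G$, where $\psi\in\I_\pi(L)$ and $L<G$.
The irreducible constituents of $((1_L)^G)^0$ have degree less than
$|G:L|\leq\varphi(1)$, and so $M\leq\Ker((1_L)^G)\leq L$. If
$\xi\in\I_\pi(L)$ and $\xi(1)<\psi(1)$, then $\xi^G(1)<\varphi(1)$.
Hence $\xi^G$ is trivial on $M$, and so is $\xi$. By induction, $\psi$
is trivial on $D^e(M)$. This subgroup is normal in $G$, so $\psi^G$ is
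trivial on it as well.

Now suppose that $\varphi$ is not induced from a proper subgroup. Then
every lift of $\varphi$ is primitive. Choose a lift $\chi$ with kernel
$K$ as large as possible. We have $\varphi\in\I_\pi(G/K)$, and (b) shows
that $\bO_{\pi'}(G/K)=1$, since otherwise $\varphi$ would have a lift
with a larger kernel. Lemma~\ref{lem-primitive}, applied to
$MK/K\trianglelefteq G/K$, gives $D^e(M)\leq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-4}]
Let $1=d_1<d_2<\cdots<d_n$ be the members of $\cd_\pi(G)$. The partial
characters of degree $1$ are trivial on $D(G)$. By
Proposition~\ref{prop-step} and induction on $i$, the members of
$\I_\pi(G)$ of degree at most $d_i$ are trivial on $D^{1+e(i-1)}(G)$.
With $m:=1+e(n-1)$, the restriction of the regular character to the
$\pi$-elements is therefore trivial on $D^m(G)$. This means that
$D^m(G)$ is a $\pi'$-group.

If $H^{(j)}\leq D^j(G)$, then $H^{(j)}\leq\bO^{\pi'}(D^j(G))$, and hence
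$H^{(j+1)}\leq D^{j+1}(G)$. Thus $H^{(m)}$ is a $\pi$-subgroup of
$D^m(G)$, and $H^{(m)}=1$.
\end{proof}

\section{Counting nonabelian composition factors}\label{sec-factors}

To obtain many distinct degrees from Lemma~\ref{lem-subsets}, we need
subsets of prescribed size whose orbit lengths have a small $r$-part.

\begin{lemma}\label{lem-segment}
Let a finite group $X$ act on a set $\Omega$ of size $k\geq 1$, and let
$r$ be a prime. For each integer $j$ with $0\leq j\leq k$, there is
$\Delta\subseteq\Omega$ with $|\Delta|=j$ and $|X:X_\Delta|_r\leq k$.
\end{lemma}

\begin{proof}
If $P$ is a Sylow $r$-subgroup of $X$, then
$|X:X_\Delta|_r\leq|P:P_\Delta|$. So it is enough to prove that, for an
$r$-group $P$, we can choose $\Delta$ with $|P:P_\Delta|$ at most the
largest length of a $P$-orbit on $\Omega$. We use induction on $k$, the
case $k=1$ being clear.

If $P$ is intransitive, take for $\Delta$ the union of some orbits with
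a subset of one further orbit, and choose that subset by induction. If
$P$ is transitive and $k>1$, let $P_1$ be a maximal subgroup containing
a point stabilizer. Then $P_1$ is normal of index $r$, and it has $r$
orbits, each of length $k/r$. The intransitive case provides $\Delta$
with $|P_1:(P_1)_\Delta|\leq k/r$, and hence $|P:P_\Delta|\leq k$.
\end{proof}

\begin{proposition}\label{prop-socle}
Let $N\trianglelefteq G$ be a direct product of $k\geq 1$ nonabelian
simple $\pi$-groups. Then $|\cd_\pi(G)|\geq k/(1+\log_2k)^2$.
\end{proposition}

\begin{proof}
Let $\Omega_1,\ldots,\Omega_m$ be the orbits of $G$ on the simple
factors of $N$. Put $k_i:=|\Omega_i|$, and let $a_i:=\alpha_S(1)\geq 2$
for $S\in\Omega_i$. We also put
\[
B_i:=\prod_{h<i}a_h^{k_h},\qquad L:=1+\log_2k,\qquad
s:=\lfloor L\rfloor.
\]
The intervals $[B_i,B_{i+1})$, for $1\leq i\leq m$, are disjoint. It
suffices to show that the $i$th one contains at least $k_i/L^2$ members
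of $\cd_\pi(G)$.

Fix $i$ and a prime $r$ dividing $a_i$, and write $\nu$ for the $r$-adic
valuation. Let $j$ be a multiple of $s$ with $0\leq j<k_i/L$. There are
\[
\left\lceil \frac{k_i}{Ls}\right\rceil\geq\frac{k_i}{L^2}
\]
such integers $j$. For each of them, Lemma~\ref{lem-segment} gives
$\Delta_j\subseteq\Omega_i$ of size $j$ whose orbit length
$u_j:=|G:G_{\Delta_j}|$ satisfies
\[
\nu(u_j)\leq\lfloor\log_2k\rfloor=s-1.
\]
Applying Lemma~\ref{lem-subsets} to
$\Omega_1\cup\cdots\cup\Omega_{i-1}\cup\Delta_j$, with $\xi$ trivial, we
find that
\[
f_j:=B_i\,a_i^{\,j}\,u_j\in\cd_\pi(G).
\]

Since $u_j\leq k^j$ and $a_i\geq 2$, we have
\[
1\leq f_j/B_i\leq(a_ik)^j\leq a_i^{\,jL}<a_i^{k_i}.
\]
Thus $f_j\in[B_i,B_{i+1})$. Furthermore,
\[
j\,\nu(a_i)\leq\nu(f_j/B_i)\leq j\,\nu(a_i)+s-1.
\]
As $\nu(a_i)\geq 1$, these ranges are disjoint for distinct multiples
$j$ of $s$. So the $f_j$ are distinct, and the proof is complete.
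\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-5}]
Factoring out the largest normal $\pi$-solvable subgroup of $G$ does not
change $t$ and does not enlarge $\cd_\pi(G)$. So we may assume that this
subgroup is trivial. Then the socle $N$ of $G$ is a direct product of
$k$ nonabelian simple $\pi$-groups, where $1\leq k\leq t$, and
$\bC_G(N)=1$.

Let $B$ be the kernel of the action of $G$ on the simple factors of $N$.
Then $B/N$ embeds in a direct product of outer automorphism groups of
simple groups, and is therefore solvable. The group $G/B$ embeds in
$\Sy_k$, whose order is not divisible by $2^k$. Since every nonabelian
simple group has order divisible by $4$, the group $G/B$ has fewer than
$k/2$ nonabelian composition factors. Hence $t\leq 3k/2$, and
Proposition~\ref{prop-socle} yields
\[
|\cd_\pi(G)|\geq\frac{k}{(1+\log_2k)^2}\geq\frac{2t}{3(1+\log_2t)^2}.
\qedhere
\]
\end{proof}

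\end{document}
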